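\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{obs}[teo]{Remark}
\newtheorem{eje}[teo]{Examples}
\newtheorem{defin}[teo]{Definition}
\newenvironment{dem}{{\sl Proof. }}{$\qquad\square$\par\bigskip}

\newcommand{\R}{\mathbb R}
\newcommand{\apr}{A_p^{\mathcal R}}
\newcommand{\apm}{\widehat A_p^{\,\rm m}}
\newcommand{\aub}{A_1^{(\beta)}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ite}[1]{\par\medskip\noindent(#1)\ }
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{A sharp factorization theorem for restricted weak-type weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We prove that every weight in the restricted weak-type class $\apr$ can be written as $uv^{1-p}$, where $v$ satisfies the weak-type $A_1$ condition and $u$ satisfies the $A_1$ condition up to a logarithm raised to the power $1/p'$. No smaller power works. This is an endpoint form of Jones' factorization theorem. We also characterize the weights of the form $u(M\mu)^{1-p}$, with $u\in A_1$, by means of a functional studied by Mart\'\i n and Soria for the Hardy operator.

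\vskip .7cm\noindent
{\bf Mathematics Subject Classification 2020:} 42B25, 46E30

\vskip .7cm\noindent
{\bf Keywords:} Factorization of weights, restricted weak-type, maximal operator, Lorentz spaces.

\section{Introduction}

The structure of the Muckenhoupt class $A_p$ is described by the theorem of Jones (\cite{Jo}): its members are the products $uv^{1-p}$, with $u,v\in A_1$. Much less is known about the larger class $\apr$, which characterizes the restricted weak-type boundedness of the Hardy--Littlewood maximal operator $M$ (see \cite{KT} and \cite{CHK}). Jones' theorem can be applied in $A_q$, for any $q>p$, but then a power is lost and the factors change with $q$. For this reason Carro, Grafakos and Soria (\cite{CGS}) based their extrapolation theory on the subclass $\widehat A_p$ of the weights $u(Mh)^{1-p}$, $u\in A_1$, which are factorized by definition (see also \cite{CS} and \cite{BC}). As Roure-Perdices points out in \cite{Ro}, no factorization result was known for $\apr$. Our main result is such a theorem, for all $p>1$ and in every dimension. The loss is only a power of a logarithm, and we find the best exponent. We also give a necessary and sufficient condition for a weight to be factorizable as in $\widehat A_p$, when $h$ is allowed to be a measure.
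\medskip

The starting point is an idea of Mart\'\i n and Soria (\cite{MS}), which builds on inequalities of Neugebauer (\cite{Ne}). They showed that the restricted weak-type condition for the Hardy operator is captured by the mixed functional $\int f^*(f^{**})^{p-1}w$, where all the factors but one are averaged. The analogue on $\R^n$ is $\int f(Mf)^{p-1}w$. This is the integral of $f$ against the density $u_f=w(Mf)^{p-1}$, and $w=u_f(Mf)^{1-p}$. Thus each $f$ proposes a factorization, and the task is to bring the density as close as possible to $A_1$.
\medskip

In section 2 we study the mixed functional, and decide by a fixed point argument when its density can be placed in $A_1$ (Theorem~\ref{hat}). In section 3 we replace $(Mf)^{p-1}$ by a general function in $L^{p',\infty}(w)$, and obtain the factorization of all $\apr$ weights together with its sharpness (Theorem~\ref{main}). We end with some examples which separate the different conditions.
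\medskip

Throughout the paper $1<p<\infty$ and $p'=p/(p-1)$. Cubes are open, with sides parallel to the axes; $\ell(Q)$ is the side length of $Q$, and $\lambda Q$ its concentric dilate. Functions are nonnegative. A weight is a locally integrable function $w:\R^n\to(0,\infty)$, and we write $w(E)=\int_Ew$ and $\av{f}_E=|E|^{-1}\int_Ef$. By a measure we mean a positive, locally finite Borel measure $\mu\ne0$ for which $M\mu(x)=\sup_{Q\ni x}\mu(Q)/|Q|$ is not identically infinite. The letters $C,c$ denote positive constants which may change from line to line, and $A\approx B$ means $cA\le B\le CA$. The standard facts about $A_p$ weights and covering lemmas that we use can be found in \cite{Gr}.

\section{The mixed functional and the class $\widehat A_p$}

We first recall the classes of weights involved, and a few elementary estimates.

\begin{defin}\rm
A weight $w$ belongs to $\apr$ if, for every cube $Q$ and every measurable $E\subset Q$,
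\begin{equation}\label{apr}
\bigg({|E|\over|Q|}\bigg)^p\le C\,{w(E)\over w(Q)}.
\end{equation}
Given $w$ and a measure (or a function) $\mu$, we set
$$
u_\mu=w(M\mu)^{p-1}.
$$
We say that $w\in\apm$ if $u_\mu\in A_1$ for some measure $\mu$. The class $\widehat A_p$ of \cite{CGS} corresponds to absolutely continuous $\mu$.
\end{defin}

Condition (\ref{apr}) is equivalent to
\begin{equation}\label{dist}
|\{x\in Q:\av{w}_Q>t\,w(x)\}|\le Ct^{-1/(p-1)}|Q|,\qquad t>0.
\end{equation}
In one direction, we take as $E$ the set in (\ref{dist}). In the other, (\ref{dist}) shows that $\av{w}_Q/w\le C(|Q|/|E|)^{p-1}$ on at least half of any $E\subset Q$. Weights in $\apr$ are doubling and belong to $A_\infty$, so they satisfy a reverse H\"older inequality.

For a measure $\mu$ and a cube $Q$, we write
$$
m_Q(\mu)=\sup_{R\supset Q}{\mu(R)\over|R|},\qquad \tau_Q(\mu)=\av{w}_Q\,m_Q(\mu)^{p-1},
$$
where $R$ runs over cubes. Both numbers are positive and finite. Separating the cubes which are smaller than $Q$ from the others, we get
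\begin{equation}\label{split}
m_Q(\mu)\le M\mu\le M(\chi_{3Q}\mu)+3^nm_Q(\mu)\qquad\hbox{on }Q.
\end{equation}
Hence $\tau_Q(\mu)\le\av{u_\mu}_Q$ and, as in \cite{CR}, the weak-type $(1,1)$ inequality gives
\begin{equation}\label{cr}
|\{x\in Q:M\mu(x)>\lambda\,m_Q(\mu)\}|\le C_n|Q|/\lambda,\qquad\lambda>0.
\end{equation}

\begin{obs}\rm
Measures are needed already for the model weight $w=|x|^{n(p-1)}\approx(M\delta_0)^{1-p}$, which is in $\apm$ but not in $\widehat A_p$. Indeed, if $h$ is a function, then $|Q|m_Q(h)\to0$ as $Q$ shrinks to the origin. By (\ref{cr}), $\essinf_Qu_h\to0$, and so $u_h\notin A_1$.
\end{obs}

We shall need three lemmas. The first one is a quantitative analogue, for $M$, of the domination principle of potential theory.

\begin{lem}\label{dom}
If $f$ is locally integrable, $\mu$ is a measure and $t>0$, then for every cube $Q$,
$$
\int_{\{x\in Q:\,Mf(x)<tM\mu(x)\}}f\le15^n\,t\,m_Q(\mu)|Q|.
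$$
\end{lem}

\begin{dem}
Each point $x$ of the domain of integration $E$ lies in a cube $R_x$ with $Mf(x)<t\mu(R_x)/|R_x|$. If $\ell(R_x)>\ell(Q)$ for some $x$, then $Q\subset3R_x$ and $\av{f}_Q\le Mf(x)\le3^nt\,m_Q(\mu)$. Otherwise all these cubes lie in $3Q$, and we can select disjoint ones $R_{x_i}$ with $E\subset\bigcup_i5R_{x_i}$. Then
$$
\int_Ef\le5^n\sum_i|R_{x_i}|Mf(x_i)\le5^nt\mu(3Q)\le15^nt\,m_Q(\mu)|Q|,
$$
as claimed.
\end{dem}

\begin{lem}\label{comp}
Suppose that $m_{Q_1}(h_k)=1$ for all $k$ and a fixed cube $Q_1$. Then there exist a subsequence and a measure $\mu$ such that, for every cube $P$,
$$
\tfrac12m_P(\mu)\le\liminf_km_P(h_k)\le\limsup_km_P(h_k)\le8^nm_P(\mu).
$$
In particular, $M\mu\le2\liminf_kMh_k$.
\end{lem}

\begin{dem}
We may assume that $h_k\,dx$ converges vaguely to some $\nu$ (possibly zero), and that $m_{LQ_1}(h_k)\to c_L$ for $L=1,2,\dots$ The numbers $c_L$ decrease to some $c_\infty\ge0$. Let $\mu=\nu+c_\infty\,dx$, so that $m_P(\mu)=m_P(\nu)+c_\infty$. Each of these two terms is at most $\liminf_km_P(h_k)$, the first one because cubes are open.

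Now let $P\subset LQ_1$ and $R\supset P$. If $\ell(R)\ge\ell(LQ_1)$, then $\av{h_k}_R\le3^nm_{LQ_1}(h_k)$. If not, $R\subset2^jP$ and $|2^jP|\le4^n|R|$, for some $j$ in a finite set independent of $R$, and $\limsup_k\av{h_k}_{2^jP}\le2^nm_P(\nu)$. Therefore $\limsup_km_P(h_k)\le\max(3^nc_L,8^nm_P(\nu))$, and we let $L\to\infty$. The case $P=Q_1$ shows that $\mu$ is a measure in our sense.
\end{dem}

For the third lemma, we fix a weight $w$ and divide a cube $Q_0$ into congruent cubes $P_1,\dots,P_L$, which we call cells. Let $G_i=\{x\in P_i:w(x)\le2\av{w}_{P_i}\}$, so that $|G_i|\ge|P_i|/2$, and consider the simplex
$$
\Delta=\Big\{h=\sum_ia_i\chi_{G_i}:\ a_i\ge0,\ \int h=|Q_0|\Big\}.
$$
We use the theorem of Knaster, Kuratowski and Mazurkiewicz (\cite{KKM}): if $D_1,\dots,D_L$ are closed subsets of $\Delta$, and every $h\in\Delta$ belongs to some $D_i$ with $a_i>0$, then $\bigcap_iD_i\neq\emptyset$.

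\begin{lem}\label{kkm}
Let $\Lambda_1,\dots,\Lambda_L:\Delta\to[0,\infty]$ be lower semicontinuous. Assume that for every $h\in\Delta$ there exist $i$ and $x\in G_i$ such that $a_i>0$ and $\Lambda_i(h)\le u_h(x)$. Then there exists $h\in\Delta$ such that, for every cube $P$ made up of cells,
$$
\min_{P_i\subset P}\Lambda_i(h)\le C_{n,p}\,\tau_P(h).
$$
\end{lem}

\begin{dem}
If $h\in\Delta$, then $h\le2\av{h}_{P_j}$ on each $P_j$, and so $h\le2\cdot3^nm_{P_i}(h)$ on $3P_i$. By (\ref{split}), $u_h\le C_0\tau_{P_i}(h)$ on $G_i$, with $C_0=C_0(n,p)$. Since $\tau_{P_i}$ is continuous on $\Delta$, the sets $D_i=\{\Lambda_i\le C_0\tau_{P_i}\}$ are closed, and the hypothesis shows that they have a common point $h$.

Given $P$, fewer than half of its cells satisfy $\av{w}_{P_i}>2\av{w}_P$. By (\ref{cr}), at most half of them satisfy $m_{P_i}(h)>2C_nm_P(h)$. For any remaining cell, $\Lambda_i(h)\le C_0\tau_{P_i}(h)\le C\tau_P(h)$.
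\end{dem}

In \cite{MS} it is proved that $\int f^*(f^{**})^{p-1}w$ controls the $p$-th power of the weak-type norm of $f^{**}$ exactly for the restricted weak-type weights of the Hardy operator. On $\R^n$ the corresponding inequality turns out to be a local form of factorization.

\begin{teo}\label{mixed}
For a weight $w$, the following are equivalent:
\ite{a} $\displaystyle\lambda^pw(\{Mf>\lambda\})\le C\int_{\R^n}f(Mf)^{p-1}w$, for all $f$ and $\lambda>0$.
\ite{b} $\displaystyle\av{f}_Q^p\,w(Q)\le C\int_Qf(Mf)^{p-1}w$, for all $f$ and all cubes $Q$.
\ite{c} For every cube $Q$ there is a measure $\mu$ such that $\tau_Q(\mu)\le Cu_\mu$ a.e.\ on $Q$, with $C$ independent of $Q$.
\end{teo}

\begin{dem}
Applying (a) to $f\chi_Q$ we get (b). If (b) holds, the choice $f=\chi_E$ gives (\ref{apr}), and so $w$ is doubling. A compact subset of $\{Mf>\lambda\}$ is covered by cubes $5Q_i$, where the $Q_i$ are disjoint and $\av{f}_{Q_i}>\lambda$, and (a) follows by adding the inequalities (b).

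Assume (c), and take $t=\av{f}_Q/(2\cdot15^nm_Q(\mu))$ in Lemma~\ref{dom}. At least half of $\int_Qf$ comes from the points where $Mf\ge tM\mu$. At almost all of them $u_f\ge t^{p-1}u_\mu\ge c\av{f}_Q^{p-1}\av{w}_Q$, which gives (b).

Finally, assume (b), and divide $Q_0=Q$ into cells of side $2^{-k}\ell(Q)$. For $h\in\Delta$ we have $\av{w}_Q\int h\le C\int hu_h$, so Lemma~\ref{kkm} applies with $\Lambda_i=\av{w}_Q/C$. We obtain $h_k$ such that $m_Q(h_k)=1$ and $\av{w}_Q\le C\tau_P(h_k)$, for all the dyadic subcubes $P$ of $Q$ of the first $k$ generations. The measure given by Lemma~\ref{comp} satisfies $m_Q(\mu)\le2$ and
$$
\av{w}_Q\le C\tau_P(\mu)\le C\av{w}_P(M\mu(x))^{p-1},\qquad x\in P,
$$
for every dyadic subcube $P$. Lebesgue's differentiation theorem now gives (c).
\end{dem}

Every weight in $\apm$ satisfies (c), since $\tau_Q(\mu)\le\av{u_\mu}_Q$. The class itself is described by the following test, which is modelled on the Collatz--Wielandt formula for positive matrices.

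\begin{teo}\label{hat}
For a weight $w$, the following are equivalent:
\ite{a} $w=u(M\mu)^{1-p}$, for some $u\in A_1$ and some measure $\mu$.
\ite{b} There exists $K$ such that, for every bounded $h$ with compact support and $\int h>0$, the inequality
$$
M\big(w(Mh)^{p-1}\big)\le K\,w(Mh)^{p-1}
$$
holds on a subset of $\{h>0\}$ of positive measure.
\par\medskip\noindent
Moreover, $\inf K\approx\inf[u]_{A_1}$, with constants depending only on $n$ and $p$.
\end{teo}

\begin{dem}
Assume (a), and let $t\in(0,\infty)$ be the essential supremum of $Mh/M\mu$ on $\{h>0\}$. By Lemma~\ref{dom}, used with $2t$, we have $\av{h}_Q\le Ct\,m_Q(\mu)$ for all $Q$. Hence $Mh\le CtM\mu$ everywhere, and
$$
Mu_h\le Ct^{p-1}Mu\le C[u]_{A_1}t^{p-1}u\qquad\hbox{a.e.}
$$
On a subset of $\{h>0\}$ of positive measure we have $tM\mu\le2Mh$, that is, $t^{p-1}u\le2^{p-1}u_h$. This proves (b).

Conversely, divide $Q_0=(-2^k,2^k)^n$ into cells of side $2^{-k}$, and set
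$$
\Lambda_i(h)=K^{-1}\sup_{Q\supset P_i}\av{u_h}_Q.
$$
Each average is continuous on $\Delta$, because $\|Mh-Mg\|_\infty\le\|h-g\|_\infty$, and so $\Lambda_i$ is lower semicontinuous. Since $K\Lambda_i(h)\le Mu_h$ on $P_i$, condition (b) allows us to use Lemma~\ref{kkm}. We find $h_k$ such that
$$
\av{u_{h_k}}_Q\le CK\tau_P(h_k),
$$
whenever $P\subset Q$ and the cube $P$ is made up of cells. Both sides have the same homogeneity, so we may normalize $h_k$ by $m_{(-1,1)^n}(h_k)=1$. If $\mu$ is given by Lemma~\ref{comp}, Fatou's lemma shows that
$$
\av{u_\mu}_Q\le CK\tau_P(\mu)\le CK\av{u_\mu}_P,
$$
for every cube $Q$ and every dyadic cube $P\subset Q$. By the first inequality $u_\mu$ is locally integrable. Shrinking $P$ to a Lebesgue point, we conclude that $[u_\mu]_{A_1}\le CK$.
\end{dem}

\begin{obs}\rm
Condition (b) holds as soon as $\int hMu_h$ is dominated by the mixed functional $\int hu_h$. This is the case if $w\in A_p$: H\"older's inequality and the boundedness of $M$ on $L^{p'}(w^{1-p'})$ and on $L^p(w)$ give $\int hMu_h\le C\int h^pw\le C\int hu_h$.
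\end{obs}

\section{Factorization in $\apr$}

We now look for a factorization which is valid for all the weights in $\apr$. The factors will belong to the following two enlargements of $A_1$.

\begin{defin}\rm
(i) A measurable function $v$, positive and finite a.e., belongs to $A_1^*$ if, for all cubes $Q$ and all $\lambda>0$,
$$
\lambda\,|\{x\in Q:v(x)>\lambda\}|\le C|Q|\essinf_Qv.
$$
(ii) Let $\beta\ge0$. A weight $u$ belongs to $\aub$ if, for all cubes $Q$ and all $E\subset Q$ of positive measure,
$$
\av{u}_Q\le C\bigg(\log{e|Q|\over|E|}\bigg)^\beta\av{u}_E.
$$
\end{defin}

The first condition goes back to Muckenhoupt and Wheeden (\cite{MW}). By (\ref{cr}) it is satisfied by every $M\mu$, and by Kolmogorov's inequality it implies that $v^\delta\in A_1$ for $0<\delta<1$. The second one originates in \cite{CCG}. Our notation is that of Wang (\cite{Wa}), who shows that it is equivalent to $[u]_{A_{1+\varepsilon}}\le C\varepsilon^{-\beta}$, $0<\varepsilon\le1$. Clearly $A_1^{(0)}=A_1$.

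If $w=uv^{1-p}$, with $u\in A_1$ and $v\in A_1^*$, then $\av{w}_Q/w\le C(v/\essinf_Qv)^{p-1}$ a.e.\ on $Q$, and (\ref{dist}) holds. That is,
\begin{equation}\label{easy}
A_1\cdot(A_1^*)^{1-p}\subset\apr.
\end{equation}
To go in the other direction we need a maximal version of (\ref{dist}).

\begin{lem}\label{open}
Let $w\in\apr$, let $O$ be an open set with $w(O)<\infty$, and define $M^Ow(x)=\sup_{x\in Q\subset O}\av{w}_Q$. Then
$$
w(\{x\in O:M^Ow(x)>t\,w(x)\})\le Ct^{-p'}w(O),\qquad t>0.
$$
\end{lem}

\begin{dem}
For $k\in\mathbb Z$, the cubes $Q\subset O$ with $\av{w}_Q>2^k$ have bounded size. We select disjoint ones $Q_{k,j}$ such that $\{M^Ow>2^k\}\subset\bigcup_j5Q_{k,j}$. By (\ref{dist}), $w\ge c\av{w}_Q$ on at least half of any cube $Q$, and hence
\begin{equation}\label{pack}
\sum_{k,j}2^k|Q_{k,j}|\le2\sum_k2^k|\{x\in O:w(x)>c2^k\}|\le Cw(O).
\end{equation}
In particular, $M^Ow$ is finite a.e. Let $E_{k,j}$ be the set of points of $O\cap5Q_{k,j}$ where $2^k<M^Ow\le2^{k+1}$ and $M^Ow>tw$. On this set $w<2^{k+1}/t$, while $\av{w}_{5Q_{k,j}}>5^{-n}2^k$. Using (\ref{dist}) on $5Q_{k,j}$, we obtain
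$$
w(E_{k,j})\le C\,2^kt^{-1}\,t^{-1/(p-1)}|Q_{k,j}|=Ct^{-p'}2^k|Q_{k,j}|,
$$
and the result follows from (\ref{pack}).
\end{dem}

Fix $w\in\apr$ and $1/p'<\beta\le1$. We write $\av{F}_{w,Q}=w(Q)^{-1}\int_QFw$, and $M_w$ for the corresponding maximal operator. On $L^{p',\infty}(w)$ we use the equivalent norm and its local version
$$
\|F\|=\sup_{0<w(E)<\infty}w(E)^{-1/p}\int_EFw,\qquad\|F\|_Q=w(Q)^{-1/p'}\|F\chi_Q\|.
$$
A density $wF$ belongs to $A_1$ when $\av{F}_{w,Q}\av{w}_Q/w\le CF$ a.e.\ on every cube $Q$. We weaken this requirement by a logarithm, in the spirit of the bump conditions of \cite{Pe}. Let $\Phi(t)=1$ if $0<t\le1$, and $\Phi(t)=t(1+\log t)^{-\beta}$ if $t>1$. Since $\beta\le1$, the function $\Phi$ is nondecreasing, and $\Phi(st)\le\max(1,s)\Phi(t)$. Define the sublinear operator
$$
TF(x)=\sup_{Q\ni x}\ \av{F}_{w,Q}\,\Phi\bigg({\av{w}_Q\over w(x)}\bigg).
$$

\begin{lem}\label{oper}
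There exists $B\ge1$ such that, for all $F$ and all cubes $Q$,
\ite{a} $\|TF\|\le B\|F\|$.
\ite{b} $\|TF\|_Q\le B\|F\|_{3Q}+B\inf_QT^2F$.
\end{lem}

\begin{dem}
To prove (a), let $\|F\|=1$ and $O_k=\{M_wF>2^k\}$. Since $w$ is doubling, $M_w$ is bounded on $L^{p',\infty}(w)$, and $w(O_k)\le C2^{-kp'}$. Suppose that $TF(x)>2^{l+1}$. Choose a cube $Q\ni x$ which shows this, and $j\in\mathbb Z$ with $2^{l-j}<\av{F}_{w,Q}\le2^{l-j+1}$. Then $Q\subset O_{l-j}$, and $t=\av{w}_Q/w(x)$ satisfies $\Phi(t)>2^j$. If $j\le0$, then $x\in O_l$. If $j\ge1$, then $t>2^j$, and hence $t>2^j(1+j\log2)^\beta$. By Lemma~\ref{open},
$$
w(\{TF>2^{l+1}\})\le w(O_l)+C\sum_{j\ge1}{w(O_{l-j})\over(2^jj^\beta)^{p'}}\le C2^{-lp'}\Big(1+\sum_{j\ge1}j^{-\beta p'}\Big),
$$
and the series converges because $\beta p'>1$.

For (b), let $x\in Q$. The cubes $R\ni x$ with $\ell(R)\le\ell(Q)$ contribute at most $T(F\chi_{3Q})(x)$, and $\|T(F\chi_{3Q})\|_Q\le C\|F\|_{3Q}$, by (a) and doubling. If $\ell(R)>\ell(Q)$, then $Q\subset3R$ and
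$$
\av{F}_{w,R}\,\Phi\bigg({\av{w}_R\over w(x)}\bigg)\le C\alpha_R\max\bigg(1,{\av{w}_Q\over w(x)}\bigg),
$$
where $\alpha_R=\av{F}_{w,3R}\,\Phi(\av{w}_{3R}/\av{w}_Q)$. On the set $G=\{y\in Q:w(y)\le2\av{w}_Q\}$ we have $\alpha_R\le2TF$, and $w(G)\ge cw(Q)$ by (\ref{apr}). As $\Phi\ge1$, it follows that
$$
\alpha_R\le C\av{TF}_{w,Q}\le C\inf_QT^2F.
$$
It only remains to note that $\|\max(1,\av{w}_Q/w)\|_Q\le C$, by (\ref{dist}).
\end{dem}

The next step uses the iteration of Rubio de Francia (see \cite{Ru} and \cite{CJR}). Part (a) of the lemma will control the factor $u$, and part (b) the factor $v$.

\begin{pro}\label{fact}
If $w\in\apr$ and $1/p'<\beta\le1$, then $w=uv^{1-p}$, where $v\in A_1^*$ and, for every cube $Q$,
\begin{equation}\label{point}
\av{u}_Q\le C\bigg(1+\log^+{\av{w}_Q\over w(x)}\bigg)^\beta u(x),\qquad\hbox{a.e. }x\in Q.
\end{equation}
\end{pro}

\begin{dem}
Let $F_0=(M_w\chi_{(0,1)^n})^{1/p'}$. This function is strictly positive, and $\|F_0\|<\infty$ because $M_w$ is of weak-type $(1,1)$ with respect to $w$. The proof of (\ref{cr}), for the doubling measure $w$, gives $\|F_0\|_Q\le B\inf_QF_0$, after enlarging $B$ if necessary. Set
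$$
\varepsilon={1\over2B},\qquad F_k=T^kF_0,\qquad F=\sum_{k\ge0}\varepsilon^kF_k.
$$
Then $\|F\|\le2\|F_0\|$ and $TF\le2BF$. We take $u=wF$ and $v=F^{1/(p-1)}$. If $x\in Q$ and $t=\av{w}_Q/w(x)$, then
$$
\av{u}_Q=\av{w}_Q\av{F}_{w,Q}\le2B\,{t\over\Phi(t)}\,u(x),
$$
which gives (\ref{point}).

To study $v$, fix $Q$, and let $x_k=\sup_{R\supset Q}\|F_k\|_R$ and $y_k=\inf_QF_k$. We have $x_0\le By_0$ and, by Lemma~\ref{oper}\,(b), $x_k\le Bx_{k-1}+By_{k+1}$ for $k\ge1$. Thus every $x_k$ is finite, and
$$
\varepsilon^kx_k\le\tfrac12\varepsilon^{k-1}x_{k-1}+2B^2\varepsilon^{k+1}y_{k+1}.
$$
Adding finitely many of these inequalities and passing to the limit,
$$
\|F\|_Q\le\sum_k\varepsilon^kx_k\le4B^2\sum_k\varepsilon^ky_k\le4B^2\inf_QF.
$$
Hence, if $E=\{x\in Q:v(x)>\lambda\}$, we get from (\ref{apr}) that
$$
\bigg({\lambda|E|\over|Q|}\bigg)^{p-1}\le C\lambda^{p-1}\bigg({w(E)\over w(Q)}\bigg)^{1/p'}\le C\|F\|_Q\le C\inf_Qv^{p-1},
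$$
that is, $v\in A_1^*$.
\end{dem}

The lower bound for $\beta$ comes from a biased Cantor measure. Along its typical points the weight has, from time to time, a long rise which must be absorbed by $u$. If $\beta$ is small, $u$ cannot come down before the next rise occurs.

\begin{pro}\label{cantor}
Let $0\le\beta<1/p'$. There exists $w\in\apr$ with the following property: if $w=uv^{1-p}$, with $u\in\aub$ and $v^{1/2}\in\bigcap_{q>1}A_q$, then $v^\delta\notin L^1((0,1)^n)$ for some $0<\delta<1$.
\end{pro}

\begin{dem}
Let $b=\beta/(p-1)<1/p$, and fix $\rho>p$ with $b\rho<1$. Set $r=\theta^{\rho-1}$, $\pi_1=\theta^\rho$ and $\pi_0=1-\pi_1$, where $\theta\in(0,1)$ is so small that
$$
r\le1/8\qquad\hbox{and}\qquad\kappa=r^p\pi_0^{1-p}+\theta^{\rho-p}<1.
$$
We index intervals by finite words $\omega$ in the digits $0,1$. Let $I_\emptyset=[0,1]$ and, if $I_\omega=[a,a+\ell]$, let
$$
I_{\omega0}=[a+\ell/4,\,a+\ell/4+r\ell],\qquad I_{\omega1}=[a+3\ell/4-r\ell,\,a+3\ell/4].
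$$
Write $\pi_\omega=\prod_i\pi_{\omega_i}$ and $\sigma_\omega=\pi_\omega/|I_\omega|$, so that $\sigma_{\omega1}=\theta\sigma_\omega$ and $\sigma_{\omega0}=(\pi_0/r)\sigma_\omega$. Define $\sigma=\sigma_\omega$ on $I_\omega\setminus(I_{\omega0}\cup I_{\omega1})$, $\sigma=1$ at the remaining points of $\R$, and
$$
w(x)=\sigma(x_1)^{1-p}.
$$

Let us check that $w\in\apr$. By (\ref{dist}), it suffices to find, for every interval $J$, a number $s_J$ such that
\begin{equation}\label{sj}
\av{\sigma^{1-p}}_J\le Cs_J^{1-p},\qquad|\{t\in J:\sigma(t)>\lambda s_J\}|\le C|J|/\lambda.
\end{equation}
For $J=I_\omega$ we take $s_J=\sigma_\omega$. The average equals $(1-2r)\sigma_\omega^{1-p}\sum_{k\ge0}\kappa^k$. The level set is covered, up to a null set, by the maximal intervals $I_\eta\subset I_\omega$ with $\sigma_\eta>\lambda\sigma_\omega$. They satisfy $\sum\pi_\eta\le\pi_\omega$, and so $\sum|I_\eta|\le|I_\omega|/\lambda$.

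For a general $J$, let $k\ge0$ be the least integer with $r^{k+1}\le|J|$, and let $\tilde\sigma$ be obtained from $\sigma$ by giving it the value $\sigma_\omega$ on each $I_\omega$ of generation $k$. If $k=0$, then $\tilde\sigma=1$. If $k\ge1$, then $|J|<r^k$, while the endpoints of the intervals of generation at most $k$ are $r^k$-separated. Thus $J$ contains at most one of them, and there $\tilde\sigma$ jumps by a bounded factor. In both cases $\tilde\sigma$ is equivalent on $J$ to a constant $s_J$, and $\sigma=\tilde\sigma$ on $J$ outside at most one interval $I_\omega$, for which $|I_\omega|\le|J|/r$ and $\sigma_\omega\approx s_J$. This proves (\ref{sj}).

Now let $w=uv^{1-p}$ as in the statement. Given a word $\omega$ and a cube $Q\subset(0,1)^n$ whose first side is $I_\omega$, we choose nested cubes $(0,1)^n=Q_0\supset Q_1\supset\dots\supset Q$ whose first sides are the successive ancestors of $I_\omega$ (we disregard endpoints). Let $s_j$ be the number $\sigma_\eta$ attached to the first side of $Q_j$, and
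$$
v_j=\av{v^{1/2}}_{Q_j}^2,\qquad U_j=v_j/s_j.
$$
Since $v^{1/2}\in A_2$, we have $v\approx v_j$ on at least half of $Q_j$. Also, $w=s_j^{1-p}$ on at least three quarters of $Q_j$. Hence $u\approx U_j^{p-1}$ on a set $E_j\subset Q_j$ with $|E_j|\ge|Q_j|/4$. For $i\le j$, the $\aub$ condition for $E_j\subset Q_i$ gives $U_i^{p-1}\le C\av{u}_{Q_i}\le C(1+j-i)^\beta U_j^{p-1}$, that is,
\begin{equation}\label{fall}
U_j\ge c\,(1+j-i)^{-b}\,U_i.
\end{equation}
Fix $\gamma\in(b\rho,1)$, and $q>1$ with $r^{2n(q-1)}=\theta^{1-\gamma}$. Since $v^{1/2}\in A_q$, we have $v_{i+k}\ge c\,\theta^{(1-\gamma)k}v_i$, and therefore
\begin{equation}\label{rise}
U_{i+k}\ge c\,\theta^{-\gamma k}\,U_i,\qquad\hbox{if }\omega_{i+1}=\dots=\omega_{i+k}=1.
\end{equation}
The constant $c$ in (\ref{fall}) and (\ref{rise}) does not depend on the word, the cubes or the indices.

Let $L=k\lceil\theta^{-\rho k}\rceil$. As $\gamma>b\rho$, we can fix $k$ so large that
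$$
c^2\,\theta^{-\gamma k}(1+2L)^{-b}\ge4.
$$
Call a word of length $NL$ good if each of its $N$ consecutive blocks of length $L$ contains a run of $k$ ones. If the digits are chosen independently, with probabilities $\pi_0$ and $\pi_1$, a block has no such run with probability at most $(1-\theta^{\rho k})^{L/k}\le1/e$. Thus $\sum_{\omega\ \rm good}\pi_\omega\ge2^{-N}$.

For a good word, we select one run in each block. We apply (\ref{rise}) along these $N$ runs, and (\ref{fall}) along the $N+1$ remaining gaps, whose lengths are at most $2L$. This gives $U_{NL}\ge c'4^N$, with $c'$ independent of $N$, $\omega$ and $Q$. Hence $v\ge c\,4^N\sigma_\omega$ on half of $Q$. Disjoint cubes of this kind fill at least a fraction $2^{1-n}$ of $I_\omega\times(0,1)^{n-1}$. Since $\sigma_\omega\le r^{-NL}$, we obtain for $0<\delta<1$,
$$
\int_{(0,1)^n}v^\delta\ge c\,4^{\delta N}\sum_{\omega\ \rm good}\pi_\omega\sigma_\omega^{\delta-1}\ge c\bigg({4^\delta r^{L(1-\delta)}\over2}\bigg)^N.
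$$
If $\delta$ is close enough to $1$, the last term tends to infinity with $N$.
\end{dem}

We can now give the factorization theorem.

\begin{teo}\label{main}
Let $1<p<\infty$ and $\beta\ge0$. The following are equivalent:
\ite{a} Every $w\in\apr$ can be written as $uv^{1-p}$, with $u\in\aub$ and $v\in A_1^*$.
\ite{b} Every $w\in\apr$ can be written as $uv^{1-p}$, with $u\in\aub$ and $v^\delta\in\bigcap_{q>1}A_q$ for all $0<\delta<1$.
\ite{c} $\beta\ge1/p'$.
\end{teo}

\begin{dem}
If $v\in A_1^*$, then $v^\delta\in A_1$ for $0<\delta<1$, so (a) implies (b). By Proposition~\ref{cantor}, (b) implies (c).

It remains to prove (a) for $\beta=1/p'$. Given $w\in\apr$, choose $1<s<p'$ such that the reverse H\"older inequality $\av{w^s}_Q\le C\av{w}_Q^s$ holds, and let $q=1+s(p-1)>p$. By (\ref{dist}), $w^s\in A_q^{\mathcal R}$. Since
$$
{1\over q'}={s(p-1)\over q}<{s\over p'}<1,
$$
Proposition~\ref{fact} can be applied to $w^s$ with the exponent $s/p'$. We obtain $w^s=Uv^{1-q}$, with $v\in A_1^*$. Then $w=uv^{1-p}$, where $u=U^{1/s}$, and
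\begin{equation}\label{end}
\av{u}_Q\le\av{U}_Q^{1/s}\le C\bigg(1+\log^+{\av{w}_Q\over w(x)}\bigg)^{1/p'}u(x),\qquad\hbox{a.e. }x\in Q.
\end{equation}
If $E\subset Q$, we know that $\av{w}_Q/w\le C(|Q|/|E|)^{p-1}$ on at least half of $E$. Integrating (\ref{end}) over this part of $E$, we conclude that $u\in A_1^{(1/p')}$.
\end{dem}

\begin{obs}\rm
(i) The constants of $u$ and $v$ in (a) depend only on $n$, $p$ and the constant in (\ref{apr}).

\medskip
(ii) Suppose that $w\in\apr$ satisfies the reverse H\"older inequality with a given exponent $s>1$, and let $q=1+s(p-1)$. Applying (\ref{end}) to $w^s\in A_q^{\mathcal R}$ and taking $s$-th roots, we can lower $\beta$ to $(p-1)/q$. This is again optimal. Indeed, if $\beta<(p-1)/q$, we may choose $\rho>q$ in Proposition~\ref{cantor}. For small $\theta$, (\ref{sj}) then holds also with $q$ in place of $p$, and so $\av{w^s}_Q\le C\av{w}_Q^s$.
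\end{obs}

Our last examples show that the factor $v$ cannot always be a maximal function, and that the conditions we have considered are different.

\begin{eje}\rm
(i) This example is reminiscent of the endpoint obstruction of Vol'berg and Konyagin for doubling measures (\cite{VK}). Let $t_j=1/j!$,
$$
d(t)=\inf_{j\ge1}\big(|t-t_j|+t_{j+1}\big),\qquad w(x)=d(x_1)^{p-1}.
$$
If $j$ is the first index with $t_{j+1}<\varepsilon$, then $\{d<\varepsilon\}\subset(t_j-\varepsilon,t_j+\varepsilon)\cup(-\varepsilon,2\varepsilon)$, so $|\{d<\varepsilon\}|\le5\varepsilon$. This gives the $A_1^*$ inequality for $1/d$ on the intervals $I$ with $\sup_Id\le2|I|$. On the other intervals $d\approx\sup_Id$, because $d$ is $1$-Lipschitz. By (\ref{easy}), $w\in\apr$.

Let $Q=(0,1)^n$, $J_j=(t_j,t_j+t_{j+1})$ and, for $N\ge2$,
$$
f(x)=\chi_Q(x)\sum_{j=N+1}^{2N}{\chi_{J_j}(x_1)\over t_{j+1}}.
$$
Each of these $J_j$ is at distance at least $t_j/2$ from the others. Hence, if $x_1\in J_j$, then $Mf(x)\le\max(1/t_{j+1},2N/t_j)\le2/t_{j+1}$ and $d(x_1)\le2t_{j+1}$. Thus $u_f\le4^{p-1}$ on $\{f>0\}$, and
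$$
\av{f}_Q=N,\qquad\int f(Mf)^{p-1}w\le4^{p-1}N.
$$
So $w$ fails the conditions of Theorem~\ref{mixed}, in contrast with what happens for the Hardy operator. In particular, $\apm\neq\apr$.

Suppose now that $w=u(M\mu)^{1-p}$, with $u\in\aub$. By Lemma~\ref{dom}, half of $\int f$ comes from a set $E\subset\{f>0\}$ on which $M\mu\le CMf/N$. Then $u\le CN^{1-p}$ on $E$, and $|E|\ge1/(2N+1)!$. Therefore $\av{u}_Q\le C(N\log N)^\beta N^{1-p}$ for all $N$, and $\beta\ge p-1>1/p'$. Consequently, the factor $v$ in Theorem~\ref{main}, with $\beta=1/p'$, cannot in general be taken of the form $M\mu$.

\medskip\noindent
(ii) The weight of Proposition~\ref{cantor} is not in $\apm$, since $M\mu\in A_1^*$ for every $\mu$. However, it satisfies the conditions of Theorem~\ref{mixed}. Let $\pi$ be the probability measure with $\pi(I_\omega)=\pi_\omega$ for all $\omega$. Given a cube $Q$ with first side $J$, take $s_J$ and the exceptional interval $I_\omega$ (if there is one) as in the proof of (\ref{sj}). Then $\mu=(s_J\,dx_1+\chi_{I_\omega}\pi)\times dx_2\cdots dx_n$ satisfies $m_Q(\mu)\le Cs_J$, and $\sigma(x_1)\le CM\mu(x)$ a.e.\ on $Q$. This gives (c).

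\medskip\noindent
(iii) The inclusion in Theorem~\ref{main}\,(a) is not an equality. If $\beta>0$, then $u=(1+\log^+(1/|x_1|))^{-\beta}\in\aub$ (see \cite{Wa}) and $v=1/|x_1|\in A_1^*$, but $uv^{1-p}$ fails (\ref{apr}) for $Q=(0,1)^n$ and $E=\{x\in Q:x_1<\varepsilon\}$, as $\varepsilon\to0$. We conclude that
$$
A_1\cdot(A_1^*)^{1-p}\varsubsetneq\apr\varsubsetneq A_1^{(1/p')}\cdot(A_1^*)^{1-p},
$$
and that neither inclusion can be improved within the scale $\aub$.
\end{eje}

\end{document}
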